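# A short proof of higher integrability and boundedness for sub-critical p-parabolic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bögelein, Duzaar, Gianazza and Liao proved a supremum estimate and a gradient higher integrability estimate for parabolic $p$-Laplace systems with measurable coefficients in the range $1<p\le 2N/(N+2)$. We give short, self-contained proofs of both, with the same quantitative bounds. For the gradient, we sum the energy identity over a Whitney partition of unity, and the quadratic term responsible for the sub-critical difficulty cancels. This also shows that higher integrability holds for general systems as soon as $u\in L^r_{\rm loc}$ for some $r>2$. The supremum estimate follows from a single De Giorgi iteration.

## 1. Introduction

Let $1<p\le2$ and $p'=p/(p-1)$, and let $\Omega\subset\mathbb R^N\times\mathbb R$ be open. We consider maps $u:\Omega\to\mathbb R^k$ solving

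$$\partial_tu-\operatorname{div}A(x,t,u,Du)=f-\operatorname{div}(|F|^{p-2}F),\tag{1}$$

where $F\in L^p_{\rm loc}$ and $f\in L^{p'}_{\rm loc}$. The Carathéodory field $A=A(x,t,u,\xi)$ always satisfies, for some $\mu\ge0$ and $0<C_o\le C_1$,

$$A\cdot\xi\ge C_o(\mu^2+|\xi|^2)^{\frac{p-2}2}|\xi|^2,\qquad |A|\le C_1(\mu^2+|\xi|^2)^{\frac{p-2}2}|\xi|.\tag{2}$$

Where stated, we also assume the directional condition

$$\sum_{\alpha=1}^N(A_\alpha\cdot u)(\xi_\alpha\cdot u)\ge0.\tag{3}$$

A *solution* is a distributional solution with $u\in L^2_{\rm loc}$ and $Du\in L^p_{\rm loc}$. This includes the weak solutions of [1].

We write $\langle g\rangle_D$ for the mean of $g$ over $D$. Integrals are over space-time unless indicated otherwise. We set $\nu_s=N(p-2)+ps$ and

$$Q_\rho(x_o,t_o)=B_\rho(x_o)\times(t_o-\rho^2,t_o+\rho^2),\qquad P_{\rho,\theta}(x_o,t_o)=B_\rho(x_o)\times(t_o-\theta,t_o).$$

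### Known results

Higher integrability of $Du$ is due to Giaquinta and Struwe [6] for $p=2$, and to Kinnunen and Lewis [8] for $p>2N/(N+2)$. Fugazzola [4] obtained a result for equations in the sub-critical range. Boundedness under the condition $u\in L^r_{\rm loc}$, $\nu_r>0$, is classical for equations [2, Ch. V]. Giorgi and O'Leary [7] proved it qualitatively for systems.

For (1) in the sub-critical range, the best results known to me are the following two theorems of Bögelein, Duzaar, Gianazza and Liao. Both assume (2), (3) and

$$1<p\le\tfrac{2N}{N+2},\quad q>\tfrac{N+p}p,\quad u\in L^r_{\rm loc},\quad F\in L^{qp}_{\rm loc},\quad f\in L^{qp'}_{\rm loc},\tag{4}$$

with $r>2$ and $\nu_r>0$. In both, $C=C(N,p,C_o,C_1,q,r)$.

**Theorem A** ([1, Theorem 1.1]). *The solution $u$ is locally bounded. If $P=P_{\rho,\theta}\subset\Omega$, $0<\tau<1$ and $\omega=\theta/\rho^p$, then*

$$\operatorname*{ess\,sup}_{P_{\tau\rho,\tau\theta}}|u|\le C\Big(X_u^{p/\nu_r}+X_F^{p/\nu_{2q}}+X_f^{p/(p'\nu_q)}+\omega^{\frac1{2-p}}+\mu\rho\Big),\tag{5}$$

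*where*

$$X_u=\frac{\omega^{-N/p}\langle|u|^r\rangle_P}{(1-\tau)^{N+p}},\qquad X_F=\omega^{q-\frac Np}\langle|\rho F|^{qp}\rangle_P,\qquad X_f=\omega^{p'(q-\frac Np)}\langle|\rho^pf|^{qp'}\rangle_P .$$

**Theorem B** ([1, Theorem 1.3]). *Let $\mu=0$, and if $k>1$ let $A$ be independent of $u$. There is $\varepsilon_o\in(0,1]$, depending only on $N,p,C_o,C_1,q,r$, such that $Du\in L^{p(1+\varepsilon_o)}_{\rm loc}$. For $0<\varepsilon\le\varepsilon_o$ and $Q_{8R}\subset\Omega$,*

$$\langle|Du|^{p(1+\varepsilon)}\rangle_{Q_R}\le C\,\mathsf H^{p\varepsilon r/2}\langle|Du|^p\rangle_{Q_{2R}}+C\big\langle|F|^{qp}+|Rf|^{qp'}\big\rangle_{Q_{2R}}^{(1+\varepsilon)/q},\tag{6}$$

*where $\mathsf H=1+\mathsf U^{2/\nu_r}+\mathsf J^{r/(q\nu_r)}$ and*

$$\mathsf U=(8R)^{-r}\big\langle|u-\langle u\rangle_{Q_{8R}}|^r\big\rangle_{Q_{8R}},\qquad \mathsf J=\big\langle|F|^{qp}+|Rf|^{qp'}\big\rangle_{Q_{8R}}.$$

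Later, Q. Li [11] studied sub-critical doubly nonlinear systems. Y. Li and Zhao [12] found a different approach for boundary value problems with the scalar $p$-Laplacian as principal part. Their theorem does not cover systems or measurable coefficients.

### What is new

We prove Theorems A and B in full by simpler arguments. The main step is the following estimate, which needs neither (3) nor (4) and allows $A$ to depend on $u$.

**Theorem C.** *Let $1<p\le2$ and assume (2). There are $\varepsilon_o\in(0,1]$ and $C$, depending only on $N,p,C_o,C_1$, with the following property. Let $u$ be a solution in $Q_{2R}$, let $a\in\mathbb R^k$, and put*

$$\Psi=R^{-2}|u-a|^2+|F|^p+|Rf|^{p'}+\mu^p .$$

*Then for all $\Lambda\ge1$ and $0<\varepsilon\le\varepsilon_o$,*

$$\int_{Q_R}|Du|^{p(1+\varepsilon)}\le C\Lambda^\varepsilon\int_{Q_{2R}}|Du|^p+C\int_{Q_{2R}\cap\{\Psi>\Lambda\}}\Psi^{1+\varepsilon}.\tag{7}$$

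Theorem B follows by using Theorem A once, on a fixed cylinder, to choose $\Lambda$.

The sub-critical difficulty is the term $|u-a|^2\partial_t\phi$ in the energy identity with cutoff $\phi$. The parabolic Sobolev inequality no longer turns it into a reverse Hölder inequality. In [1] this is overcome with a solution-dependent family of cylinders, a Vitali lemma for that family, a stopping time, supremum estimates at each scale, and an intrinsic reverse Hölder inequality.

We instead add up the energy identities for a partition of unity $(\phi_j)$ before estimating them. Since $\sum_j\partial_t\phi_j=0$, the sum $\sum_j|u-a_j|^2\partial_t\phi_j$ is affine in $u$, and the $L^1$ Poincaré inequality controls it. None of the constructions just listed is needed.

For Theorem A, [1] uses two energy estimates, a qualitative Moser iteration, two De Giorgi iterations and an interpolation argument. We use one energy estimate and one iteration.

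The proofs also give three improvements.

1. If $u\in L^r_{\rm loc}$ for any $r>2$ and $|F|^p+|f|^{p'}\in L^q_{\rm loc}$ for any $q>1$, then (2) alone gives $Du\in L_{\rm loc}^{p(1+\varepsilon)}$ with $\varepsilon=\min\{\varepsilon_o,\frac r2-1,q-1\}$. So higher integrability does not require $A$ to be independent of $u$, a question raised in [1, §1.1].
2. The exponent $\varepsilon_o$ in Theorem B does not depend on $q$ or $r$. Compare [1, Remark 1.5].
3. Local boundedness in Theorem A, without the bound (5), also holds when $\nu_r=0$. This was left open in [1, Remark 3.5]. It includes $p=2N/(N+2)$, $r=2$ for systems; the scalar model case was known, see [1, Remark 1.6].

**Sources of the method.** The Whitney decomposition of a level set of the maximal function, and the cancellation behind our computation, come from the Lipschitz truncation method of Lewis [10] and Kinnunen–Lewis [9]; see also [3]. We use them above the natural exponent and never construct the truncation. Lemma 2 is the weighted-mean argument of [6], and the integration over levels is Gehring's [5]. Beyond basic calculus in Sobolev spaces, we quote only the maximal theorem, Lebesgue's differentiation theorem, and the Poincaré and Sobolev inequalities on a ball.

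## 2. Preliminaries

In Sections 2 and 3, $C$ depends only on $N,p,C_o,C_1$. Put

$$G=A(x,t,u,Du)-|F|^{p-2}F,$$

so that $\partial_tu=\operatorname{div}G+f$. Since $p\le2$, condition (2) gives $A\cdot\xi\ge C_o(|\xi|^p-\mu^p)$ and $|A|\le C_1|\xi|^{p-1}$. Hence

$$G\cdot Du\ge\tfrac{C_o}2|Du|^p-C(|F|^p+\mu^p),\qquad |G|\le C_1|Du|^{p-1}+|F|^{p-1}.\tag{8}$$

**Scaling.** Let $K,\ell>0$ and $T=K^{2-p}\ell^p$. Then $\tilde u(x,t)=K^{-1}u(x_1+\ell x,t_1+Tt)$ solves a system of the form (1) with

$$D\tilde u=\tfrac\ell KDu,\qquad\tilde F=\tfrac\ell KF,\qquad\tilde f=\tfrac TKf,\qquad\tilde\mu=\tfrac\ell K\mu.\tag{9}$$

The new field is $\tilde A(\cdot,v,\xi)=(\ell/K)^{p-1}A(\cdot,Kv,K\xi/\ell)$. It satisfies (2) with the same $C_o,C_1$, and it satisfies (3) if $A$ does. Subtracting a constant from $u$ also preserves (2).

**Maximal function.** The cylinders $Q_\rho(z)$ are the balls of the metric $d((x,t),(y,s))=\max\{|x-y|,|t-s|^{1/2}\}$. For $0\le g\in L^1(\mathbb R^{N+1})$, let $Mg(z)=\sup_\rho\langle g\rangle_{Q_\rho(z)}$. This function is lower semicontinuous, $g\le Mg$ a.e., and $|\{Mg>1\}|\le C(N)\int g$; see [13, Ch. I, §3]. Applying the last bound to $g\mathbf 1_{\{g>1\}}$ gives

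$$|\{Mg>2\}|\le C\int_{\{g>1\}}g.\tag{10}$$

**Lemma 1** (Whitney partition). *Let $O\subset\mathbb R^{N+1}$ be bounded and open. There are countably many cylinders $W_i=Q_{\rho_i}(z_i)\subset O$, with $4\rho_i=d(z_i,O^c)$, and functions $0\le\phi_i\in C_c^\infty(W_i)$, such that:*

- *(a) $\sum_i|W_i|\le C|O|$.*
- *(b) At most $C$ of the $W_j$ meet a given $W_i$. Each of these satisfies $\frac12\rho_i\le\rho_j\le2\rho_i$ and lies in $W_i^*:=Q_{5\rho_i}(z_i)$.*
- *(c) $\sum_i\phi_i=1$ on $O$, and $\rho_i|\nabla\phi_i|+\rho_i^2|\partial_t\phi_i|\le C$.*

*Proof.* For $z\in O$ let $\rho(z)=d(z,O^c)/4$. If $Q_{\rho(z)}(z)$ meets $Q_{\rho(z')}(z')$, then $4|\rho(z)-\rho(z')|\le\rho(z)+\rho(z')$, so the radii differ by a factor of at most 2.

Choose a maximal disjoint family among the cylinders $Q_{\rho(z)/6}(z)$, and call its centres $z_i$. Comparing volumes gives (a) and (b). By maximality, the cylinders $Q_{\rho_i/2}(z_i)$ cover $O$. Take standard cutoffs supported in $W_i$ and equal to 1 on $Q_{\rho_i/2}(z_i)$, and divide each by their sum. This gives (c). ∎

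**Lemma 2** (Poincaré inequality). *If $v,G,f$ are smooth and $\partial_tv=\operatorname{div}G+f$ in $Q=Q_\rho$, then*

$$\big\langle|v-\langle v\rangle_Q|\big\rangle_Q\le C\rho\,\big\langle|Dv|+|G|+\rho|f|\big\rangle_Q.$$

*Proof.* Take $\vartheta\in C_c^\infty(B_\rho)$ with $\int\vartheta\,dx=1$ and $|\vartheta|+\rho|\nabla\vartheta|\le C\rho^{-N}$. Let $m(t)=\int v(x,t)\vartheta(x)\,dx$. Poincaré's inequality on each time slice gives $\langle|v-m|\rangle_Q\le C\rho\langle|Dv|\rangle_Q$. Since $m'=\int(f\vartheta-G\nabla\vartheta)\,dx$, the oscillation of $m$ is at most $C\rho\langle|G|+\rho|f|\rangle_Q$. The triangle inequality finishes the proof. ∎

## 3. Proof of Theorem C

By scaling, it will suffice to estimate one level set of $|Du|$.

**Lemma 3.** *Let $V$ be bounded and open, and let $U\subset V$ be open with $d(U,V^c)\ge1$. Let $u$ be a solution in $V$ such that $|Du|^p$ and $\Psi=|u|^2+|F|^p+|f|^{p'}+\mu^p$ are integrable on $V$. Then*

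$$\int_{U\cap\{|Du|>1\}}|Du|^p\le C\int_{V\cap\{|Du|>1\}}|Du|+C\int_{V\cap\{\Psi>1\}}\Psi .$$

*Proof.* Extend the functions $u,Du,G,f,\Psi$ by zero outside $V$, and put $g=\max\{|Du|,\Psi^{1/p}\}$. By (8) and $p\le 2$,

$$|u|+|Du|+|G|+|f|\le C(1+g).\tag{11}$$

The set $O=\{Mg>2\}$ is bounded and open. Apply Lemma 1 to it.

Let $\eta_\delta(x,t)=\delta^{-N-2}\eta(x/\delta,t/\delta^2)$, where $0\le\eta\in C_c^\infty(Q_1(0))$ has integral 1. For $0<\delta<\frac14$ set

$$v=\eta_\delta*u,\qquad G_\delta=\eta_\delta*G,\qquad f_\delta=\eta_\delta*f,\qquad a_i=\langle v\rangle_{W_i}.$$

On $V'=\{d(\cdot,U)<\frac34\}$ we have $Dv=\eta_\delta*Du$ and $\partial_tv=\operatorname{div}G_\delta+f_\delta$.

Finally, let $\zeta=\eta_{1/4}*\mathbf 1_{\{d(\cdot,U)<1/4\}}$. Then $0\le\zeta\le1$, $\zeta=1$ on $U$, $\operatorname{supp}\zeta\subset\{d(\cdot,U)\le\frac12\}$, and $|\nabla\zeta|+|\partial_t\zeta|\le C$.

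*Step 1: averages on the Whitney cylinders.* Some point within distance $4\rho_i$ of $z_i$ has $Mg\le2$. Hence $\langle g\rangle_{Q_\rho(z_i)}\le2\cdot5^{N+2}$ for all $\rho\ge\rho_i$.

The kernel $\eta_\delta*(\mathbf 1_{Q_\rho(0)}/|Q_\rho|)$ is supported in $Q_{\rho+\delta}(0)$ and bounded by $C\max\{\rho,\delta\}^{-N-2}$. Therefore, uniformly in $\delta$,

$$\langle\eta_\delta*g\rangle_{Q_\rho(z_i)}\le C\langle g\rangle_{Q_{\rho+\delta}(z_i)}\le C\qquad\text{for }\rho\ge\rho_i.$$

With (11), this gives for every $i$

$$|a_i|+\big\langle|v|+|\eta_\delta*Du|+|G_\delta|+|f_\delta|\big\rangle_{W_i^*}\le C.\tag{12}$$

We claim that if $W_i$ meets $\operatorname{supp}\zeta$, then

$$\langle|v-a_i|\rangle_{W_i^*}\le C\rho_i,\qquad\text{and}\qquad|a_i-a_j|\le C\rho_i\ \text{ whenever }W_j\cap W_i\ne\emptyset.\tag{13}$$

If $\rho_i>\frac1{24}$, the first bound is immediate from (12). If $\rho_i\le\frac1{24}$, then $W_i^*\subset V'$, and it follows from Lemma 2 and (12). The second bound follows from the first by Lemma 1(b).

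*Step 2: the summed energy identity.* Multiply the equation for $v$ by $\zeta^2\phi_j(v-a_j)$, integrate by parts, and sum over $j$. We obtain

$$\int_O\zeta^2G_\delta\cdot Dv=\int_O(\zeta^2S_1+S_2),\tag{14}$$

where

$$S_1=\sum_j\Big[\tfrac12|v-a_j|^2\partial_t\phi_j-(v-a_j)\cdot G_\delta\nabla\phi_j\Big],$$

$$S_2=\sum_j\phi_j\Big[\tfrac12|v-a_j|^2\partial_t(\zeta^2)-(v-a_j)\cdot G_\delta\nabla(\zeta^2)+\zeta^2(v-a_j)\cdot f_\delta\Big].$$

To justify the summation, note that $v\in C_c^\infty$, so $|v-a_j|\le c\rho_j$ on $W_j$ with $c$ depending on $v$ but not on $j$. For fixed $\delta$, the $j$-th integrands are thus bounded by a fixed multiple of $\mathbf 1_{W_j}$, and $\sum_j|W_j|<\infty$.

*Step 3: the cancellation.* Fix $W_i$ meeting $\operatorname{supp}\zeta$. Write $v-a_j=(v-a_i)+b_j$ with $b_j=a_i-a_j$. On $W_i$ we have $\sum_j\partial_t\phi_j=0$ and $\sum_j\nabla\phi_j=0$, so there

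$$S_1=\sum_j\Big[\big(b_j\cdot(v-a_i)+\tfrac12|b_j|^2\big)\partial_t\phi_j-b_j\cdot G_\delta\nabla\phi_j\Big].$$

By (13) and Lemma 1(b),(c),

$$|S_1|\le C\Big(1+\frac{|v-a_i|}{\rho_i}+|G_\delta|\Big)\quad\text{on }W_i.$$

By (12) and (13), the mean of the right side over $W_i$ is at most $C$. Summing over $i$ gives

$$\int_O\zeta^2|S_1|\le C\sum_i|W_i|\le C|O|.$$

*Step 4: conclusion.* Since $|a_j|\le C$ for all $j$,

$$|S_2|\le C(1+|v|)^2+C(\zeta|G_\delta|+|f_\delta|)(1+|v|).$$

Let $\delta\to0$. Then $v\to u$ in $L^2$, $Dv\to Du$ in $L^p(V')$, and $G_\delta\to G$, $f_\delta\to f$ in $L^{p'}$. The bounded set $O$ does not depend on $\delta$, so (14) yields

$$\int_O\zeta^2G\cdot Du\le C\int_O\Big[(1+|u|)^2+(\zeta|G|+|f|)(1+|u|)\Big].$$

Now use (8) and Young's inequality with exponents $p',p$. Since $\zeta^{p'}\le\zeta^2$, the gradient term on the right can be absorbed. Thus

$$\int_O\zeta^2|Du|^p\le C\int_O(1+\Psi)\le C|O|+C\int_{\{\Psi>1\}}\Psi .$$

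By (10),

$$|O|\le C\int_{\{|Du|>1\}}|Du|+C\int_{\{\Psi>1\}}\Psi.$$

Almost everywhere outside $O$ we have $|Du|\le2$, and hence $|Du|^p\le2|Du|$. These three estimates prove the lemma. ∎

**Proof of Theorem C.** Subtracting $a$ and using (9) with $K=\ell=R$, we may assume $a=0$ and $R=1$. We may also assume that

$$Z:=\Lambda^\varepsilon\int_{Q_2}|Du|^p+\int_{Q_2\cap\{\Psi>\Lambda\}}\Psi^{1+\varepsilon}<\infty.$$

Then $|Du|^p$ and $\Psi$ are integrable on $Q_2$.

Let $1\le\rho<\rho+h\le2$ and $\lambda\ge1$. Rescale about the centre with

$$K=h\lambda^{p/2},\qquad\ell=h\lambda^{(p-2)/2}\le h,\qquad T=h^2.$$

Then $D\tilde u=Du/\lambda$, $\tilde F=F/\lambda$, $\tilde\mu=\mu/\lambda$ and $\tilde f=\ell\lambda^{1-p}f$. Hence $\tilde\Psi\le\Psi/(h^2\lambda^p)$.

The images $U,V$ of $Q_\rho,Q_{\rho+h}$ satisfy $d(U,V^c)\ge1$, because $h/\ell\ge1$ and $(\rho+h)^2-\rho^2\ge T$. Applying Lemma 3 and scaling back gives

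$$\int_{Q_\rho\cap\{|Du|>\lambda\}}|Du|^p\le C\lambda^{p-1}\int_{Q_{\rho+h}\cap\{|Du|>\lambda\}}|Du|+\frac C{h^2}\int_{Q_2\cap\{\Psi>h^2\lambda^p\}}\Psi.\tag{15}$$

For $L>0$ let $m=\min\{|Du|,L\}$ and $I(\rho)=\int_{Q_\rho}|Du|^pm^{p\varepsilon}$. The function $I$ is bounded on $[1,2]$. Put $\lambda_0=(\Lambda/h^2)^{1/p}\ge1$.

Multiply (15) by $p\varepsilon\lambda^{p\varepsilon-1}$ and integrate over $\lambda_0<\lambda<L$. We use Fubini's theorem and the bound

$$\int_0^mp\varepsilon\lambda^{p\varepsilon+p-2}\,d\lambda\le p'\varepsilon\,m^{p\varepsilon}|Du|^{p-1}.$$

The result is

$$I(\rho)\le\lambda_0^{p\varepsilon}\int_{Q_2}|Du|^p+C_*\varepsilon\,I(\rho+h)+\frac C{h^{2+2\varepsilon}}\int_{Q_2\cap\{\Psi>\Lambda\}}\Psi^{1+\varepsilon},$$

with $C_*=C_*(N,p,C_o,C_1)\ge1$. If $L\le\lambda_0$, this holds trivially.

Set $\varepsilon_o=1/(32C_*)$. For $\varepsilon\le\varepsilon_o$ we get

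$$I(\rho)\le\tfrac1{32}I(\rho+h)+Ch^{-4}Z .$$

Iterate with $\rho=2-2^{-j}$ and $h=2^{-j-1}$ for $j=0,1,\dots$. Since $I$ is bounded,

$$I(1)\le CZ\sum_{j\ge0}32^{-j}16^{j+1}\le CZ.$$

Letting $L\to\infty$ proves (7). ∎

## 4. Proof of Theorem A

From now on constants may also depend on $q$ and $r$. In this section we assume (2), (3), (4) and only $\nu_r\ge0$, which forces $r\ge2$. Since $N<qp$, we have

$$\nu_{2q}\ge qp^2>0,\qquad\nu_q\ge qp(p-1)>0.\tag{16}$$

**Lemma 4.** *There is $c_0=c_0(N,p,C_o,C_1,q,r)\in(0,1]$ with the following property. If $u$ is a solution in $P_{1,1}$ with*

$$\mu\le1,\qquad\int_{P_{1,1}}|F|^{qp}\le1,\qquad\int_{P_{1,1}}|f|^{qp'}\le1,\qquad\int_{P_{1,1}\cap\{|u|>1\}}|u|^r\le c_0,$$

*then $|u|\le2$ a.e. in $P_{1/2,1/2}$.*

*Proof.* Take the vertex at the origin. Let $s=\min\{r,2q\}$ and $q'=q/(q-1)$. Then

$$s\ge2,\qquad\nu_s\ge0,\qquad(s-2)q'\le s.$$

For $n\ge0$ put $\rho_n=\frac12(1+2^{-n})$, $k_n=2-2^{-n}$, and

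$$P_n=P_{\rho_n,\rho_n},\qquad E_n=P_n\cap\{|u|>k_n\},\qquad Y_n=\int_{E_n}|u|^s .$$

The sequence $Y_n$ is non-increasing, and $Y_0\le c_0\le1$. It suffices to show that $Y_n\to0$.

*Step 1: energy estimate.* Take a smooth cutoff $0\le\zeta\le1$ that equals 1 on $P_{n+1}$, vanishes near the bottom and the lateral boundary of $P_n$, and satisfies $|\nabla\zeta|+|\partial_t\zeta|\le C2^n$. For an integer $L>2$ define

$$\chi(y)=\min\{1,2^{n+1}(y-k_n)_+\},\qquad\psi(y)=\chi(y)^{p'}\min\{y,L\}^{s-2},\qquad\Phi(y)=\int_0^y\sigma\psi(\sigma)\,d\sigma .$$

Then $\psi'\ge0$, $\psi\le y^{s-2}$ and $\Phi\le y^s$. Because $p'-1=p'/p$, we also have

$$\psi+y\psi'\le C2^n\chi^{p'-1}\min\{y,L\}^{s-2}\le C2^n\psi^{1/p}y^{(s-2)/p'}.\tag{17}$$

Below, $\psi$, $\psi'$ and $\Phi$ are evaluated at $|u|$. Testing with $\zeta^2\psi u$ gives, for a.e. $t_1<0$,

$$\int_{\{t=t_1\}}\zeta^2\Phi\,dx+\int_{\{t<t_1\}}\zeta^2G\cdot D(\psi u)=\int_{\{t<t_1\}}\Big[\Phi\,\partial_t(\zeta^2)-\psi u\cdot G\nabla(\zeta^2)+\zeta^2\psi u\cdot f\Big].\tag{18}$$

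This does not require $u$ to be bounded. Indeed, the map $y\mapsto\psi(|y|)y$ on $\mathbb R^k$ is globally Lipschitz and is the gradient of $\Phi(|y|)$. Test the equation for $v=\eta_\delta*u$ with $\zeta^2\psi(|v|)v$ and let $\delta\to0$. Locally, $\Phi(|v|)$ converges in $L^1$, and $\psi(|v|)v$ converges in $L^2$ with gradients converging weakly in $L^p$. Since $G_\delta$ and $f_\delta$ converge strongly in $L^{p'}$, (18) follows.

All space-time integrands in (18) vanish outside $E_n$, and $|u|>1$ on $E_n$. We have

$$D(\psi u)=\psi Du+\psi'\,u\otimes\nabla|u|,$$

and (3) gives $A\cdot(u\otimes\nabla|u|)\ge0$. By (17) and Young's inequality, on $E_n$,

$$\begin{aligned}G\cdot D(\psi u)&\ge C_o\psi(|Du|^p-1)-C2^n\psi^{1/p}|Du|\,|F|^{p-1}|u|^{(s-2)/p'}\\&\ge\tfrac{C_o}2\psi|Du|^p-C2^{np'}(1+|F|^p)|u|^{s-2}.\end{aligned}$$

Let $\Gamma=|F|^p+|f|^{p'}$, so that $\|\Gamma\|_{L^q}\le2$. By (8), Young's inequality and $|u|^p\le|u|^2$, the integrand on the right of (18) is at most

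$$\tfrac{C_o}4\zeta^2\psi|Du|^p+C2^{np'}\big(|u|^s+\Gamma|u|^{s-2}\big)\quad\text{on }E_n.$$

Hölder's inequality and $(s-2)q'\le s$ give $\int_{E_n}\Gamma|u|^{s-2}\le2Y_n^{1/q'}$. Also $Y_n\le Y_n^{1/q'}$. Therefore

$$\operatorname*{ess\,sup}_t\int\zeta^2\Phi\,dx+\int\zeta^2\psi|Du|^p\le C2^{np'}Y_n^{1/q'}.$$

Now let $L\to\infty$, using monotone convergence. In the limit, $\psi(y)=y^{s-2}$ for $y\ge k_{n+1}$. Put $w=(|u|-k_{n+1})_+$ and $\gamma=(s+p-2)/p\ge1$. Then on $P_n$,

$$w^s\le s\Phi,\qquad|\nabla w^\gamma|^p\le\gamma^p\psi|Du|^p,\qquad w^{\gamma p}\le|u|^s\mathbf 1_{E_n}.$$

With $B=B_{\rho_{n+1}}$, we conclude that

$$\operatorname*{ess\,sup}_{-\rho_{n+1}<t<0}\int_Bw^s\,dx+\int_{P_{n+1}}\big(|\nabla w^\gamma|^p+w^{\gamma p}\big)\le C2^{np'}Y_n^{1/q'}.\tag{19}$$

*Step 2: iteration.* Let

$$\beta=\gamma p+\frac{sp}N=s+\frac{\nu_s}N\ge s.$$

Since $p<N$, the Hölder and Sobolev inequalities give, on almost every time slice,

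$$\begin{aligned}\int_Bw^\beta dx&\le\Big(\int_Bw^{\frac{\gamma Np}{N-p}}dx\Big)^{\frac{N-p}N}\Big(\int_Bw^sdx\Big)^{\frac pN}\\&\le C\int_B\big(|\nabla w^\gamma|^p+w^{\gamma p}\big)dx\,\Big(\int_Bw^sdx\Big)^{\frac pN}.\end{aligned}$$

On $E_{n+2}$ we have $1<|u|\le2^{n+3}w$, and hence $|u|^s\le(2^{n+3}w)^\beta$. Integrating in time and using (19), we obtain

$$Y_{n+2}\le Cb^nY_n^{1+\alpha},\qquad1+\alpha=\Big(1+\frac pN\Big)\Big(1-\frac1q\Big),$$

where $b=2^{\beta+p'(1+p/N)}$. The assumption $q>(N+p)/p$ says exactly that $\alpha>0$.

Choose $c_0\le1$ with $Cc_0^\alpha\le b^{-2/\alpha}$. By induction, $Y_n\le c_0b^{-n/\alpha}$ for all even $n$. Thus $Y_n\to0$. ∎

**Proof of Theorem A.** Let $K\ge\max\{\omega^{1/(2-p)},\mu\rho\}$, and set

$$\kappa=K^{2-p}/\omega\ge1,\qquad\ell=(1-\tau)\rho\,\kappa^{-1/p},\qquad T=K^{2-p}\ell^p=(1-\tau)^p\theta .$$

For each $z_1\in P_{\tau\rho,\tau\theta}$ we have $P_{\ell,T}(z_1)\subset P$. Rescale this cylinder to $P_{1,1}$ by (9). Then $\tilde\mu\le1$, and

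$$\frac{|P|}{\ell^NT}=|B_1|(1-\tau)^{-N-p}\kappa^{N/p}.$$

Changing variables gives

$$\begin{aligned}\int_{P_{1,1}\cap\{|\tilde u|>1\}}|\tilde u|^r&\le\frac{|B_1|\kappa^{N/p}}{(1-\tau)^{N+p}K^r}\big\langle|u|^r\mathbf 1_{\{|u|>K\}}\big\rangle_P\le|B_1|K^{-\nu_r/p}X_u,\\ \int_{P_{1,1}}|\tilde F|^{qp}&\le|B_1|\kappa^{\frac Np-q}K^{-qp}\langle|\rho F|^{qp}\rangle_P=|B_1|K^{-\nu_{2q}/p}X_F,\\ \int_{P_{1,1}}|\tilde f|^{qp'}&\le|B_1|\kappa^{\frac Np}(\omega/K)^{qp'}\langle|\rho^pf|^{qp'}\rangle_P\le|B_1|K^{-p'\nu_q/p}X_f.\end{aligned}\tag{20}$$

In the last two lines we dropped powers of $1-\tau$ whose exponents are positive because $qp>N+p$. In the last line we also used $\kappa^{N/p}\le\kappa^{p'N/p}$.

Suppose $\nu_r>0$. We may assume that the right side of (5) is finite, as it is when $P\Subset\Omega$. Take $K$ equal to that right side, with $C$ large. By (16) and (20), Lemma 4 applies and gives $|u|\le2K$ a.e. in $P_{\ell/2,T/2}(z_1)$. Countably many of these cylinders cover $P_{\tau\rho,\tau\theta}$. This proves (5) and local boundedness. ∎

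**The endpoint $\nu_r=0$.** Take $P\Subset\Omega$. Now $\kappa^{N/p}K^{-r}=\omega^{-N/p}$ does not depend on $K$, while $\langle|u|^r\mathbf 1_{\{|u|>K\}}\rangle_P\to0$ as $K\to\infty$. So all three integrals in (20) tend to zero, uniformly in $z_1$. Lemma 4 applies for large $K$, and $u$ is again locally bounded.

## 5. Proof of Theorem B

Let $\varepsilon_o$ be as in Theorem C. By scaling we may assume that $R=1$ and that the centre is the origin. We may also assume $\mathsf H<\infty$.

Put $a=\langle u\rangle_{Q_8}$. The system solved by $u-a$ still satisfies (3). For $k>1$ the field $A$ is unchanged, and for $k=1$ condition (3) follows from (2).

Apply Theorem A to $u-a$ on $B_4\times(-12,4)\subset Q_8$ with $\tau=\frac12$. The smaller cylinder is $Q_2$. By (16), the exponents $p/\nu_{2q}$ and $p/(p'\nu_q)$ are at most $1/(qp)$. Hence

$$\Lambda:=1+2\operatorname*{ess\,sup}_{Q_2}|u-a|^2\le C\big(1+\mathsf U^{2p/\nu_r}+\mathsf J^{2/(qp)}\big)\le C\big(\mathsf H^p+\mathsf H^{2\nu_r/(pr)}\big).$$

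Since $N(2-p)\ge2p>1$, we have $4\nu_r\le4(pr-1)\le(pr)^2$. Together with $r>2$, this shows that both exponents of $\mathsf H$ are at most $pr/2$. So $\Lambda\le C\mathsf H^{pr/2}$.

In Theorem C we now have $\Psi=|u-a|^2+\Gamma$, where $\Gamma=|F|^p+|f|^{p'}$. On $Q_2\cap\{\Psi>\Lambda\}$ we have $|u-a|^2\le\Psi/2$, and so $\Psi\le2\Gamma$. Thus (7) gives

$$\langle|Du|^{p(1+\varepsilon)}\rangle_{Q_1}\le C\,\mathsf H^{p\varepsilon r/2}\langle|Du|^p\rangle_{Q_2}+C\langle\Gamma^{1+\varepsilon}\rangle_{Q_2}.$$

Since $1+\varepsilon\le2<q$, Hölder's inequality bounds the last mean by $\langle\Gamma^q\rangle_{Q_2}^{(1+\varepsilon)/q}$. This proves (6). The right side of (6) is finite whenever $Q_{8R}\Subset\Omega$, so $Du\in L^{p(1+\varepsilon_o)}_{\rm loc}$. ∎
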